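\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A short proof that $\lct(f,J_f^2)$ detects rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14B05, 14J17, 14F18}

\begin{abstract}
Let $f$ define a hypersurface $H$ in a smooth complex variety, with Jacobian ideal $J_f$.
By a theorem of Cluckers, Koll\'ar, and Musta\c{t}\u{a}, the threshold $\lct(f,J_f^2)$ exceeds $1$ when $H$ has
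rational singularities, and equals $\lct(f)$ otherwise. We deduce this from one observation, proved by a first-order
Taylor expansion: after a smooth base change, any log resolution of $(f,J_f^2)$ resolves a smooth pull-back of $H$.
The refinements of the theorem concerning multiplier ideals and the minimal exponent follow in the same way.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $X$ is a smooth complex algebraic variety and $H$ is the hypersurface, possibly nonreduced,
defined by a nonzero, noninvertible $f\in\cO_X(X)$. The log canonical threshold $\lct(f)$ equals $1$
whenever $(X,H)$ is log canonical, so it cannot tell whether the singularities of $H$ are rational.
Cluckers, Koll\'ar, and Musta\c{t}\u{a} showed that the threshold of the larger ideal $(f,J_f^2)=(f)+J_f^2$ can,
where $J_f$ is the Jacobian ideal of $f$. Our goal is to give a short proof of their result.

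\begin{thm}[{\cite[Theorem~1.1]{CKM}}]\label{thm_main}
With the above notation, and with $\lct(\cO_X)=\infty$, we have:
\begin{enumerate}
\item[i)] $\lct(f,J_f^2)=\lct(f)\leq 1$ if $H$ does not have rational singularities.
\item[ii)] $\lct(f,J_f^2)>1$ if $H$ has rational singularities.
\end{enumerate}
\end{thm}

The argument also gives the two refinements of this statement in \cite{CKM}. They involve multiplier ideals,
the adjoint ideal $\adj(H)$, and the minimal exponent $\widetilde{\alpha}(f)$, whose definitions are recalled in
Section~\ref{refinements}.

\begin{thm}[{\cite[Theorems~1.2 and 1.3]{CKM}}]\label{thm_refined}
With the same notation, we have:
\begin{enumerate}
\item[i)] $\cJ(X,f^{\lambda})=\cJ\big(X,(f,J_f^2)^{\lambda}\big)$ for $0\leq\lambda<1$.
\item[ii)] $\adj(H)=\cJ\big(X,(f,J_f^2)\big)$ if $H$ is reduced.
\item[iii)] $\widetilde{\alpha}(f)\geq\lct(f,J_f^2)$.
\end{enumerate}
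\end{thm}

All these statements are local on $X$, and they are read off from the next result. By \emph{algebraic coordinates}
on $X$ we mean regular functions $x_1,\ldots,x_n$ that define an \'etale morphism $X\to\A^n$.
They exist in a neighborhood of every point.

\begin{thm}\label{thm_key}
Suppose that $X$ has algebraic coordinates. Let $\pi\colon Y\to X$ be any log resolution of $(f,J_f^2)$, and write
$(f,J_f^2)\cdot\cO_Y=\cO_Y(-F)$. Then there are a smooth variety $W$ and smooth morphisms $p,q\colon W\to X$,
having a common section $\sigma$, such that in the diagram
$$\xymatrix{
Y'\ar[r]^{\pi'}\ar[d]_{p'} & W\ar[d]^{p}\ar[r]^{q} & X\\
Y\ar[r]^{\pi} & X &
}$$
with Cartesian square, we have
\begin{equation}\label{eq_key}
\pi'^*(q^*H)=p'^*F+R,
\end{equation}
where $R$ is an effective divisor, possibly zero, that is smooth over $Y$.
\end{thm}

The idea is easiest to see when $X=\A^n$. Put $f_i=\partial f/\partial x_i$. We take for $W$ a neighborhood of
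$X\times\{0\}$ in $X\times\A^n$, and set
$$p(x,t)=x\quad\text{and}\quad q(x,t)=\big(x_1+t_1f_1(x),\ldots,x_n+t_nf_n(x)\big).$$
Since $q$ is smooth, $f\circ q$ has the same singularities as $f$. On the other hand, to first order in $t$
this function is $f+\sum_it_if_i^2$, so it behaves like the universal member of the linear system spanned by
$f,f_1^2,\ldots,f_n^2$.

Let us compare this with the earlier proofs that we know, which are those in \cite{CKM} and in its predecessor \cite{CM}.
One of them constructs divisorial valuations out of contact loci in arc spaces. Another, indicated for polynomials over
$\overline{\mathbf Q}$, uses $p$-adic exponential sums. The closest to ours is the first proof in \cite{CKM}.
It applies Bertini's theorem, on a log resolution of $(f,J_f^2)$, to a general function $f+\sum_{i,j}c_{i,j}f_if_j$.
It then shows that this function is formally equivalent to $f$, by an infinite iteration together with a separate
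analysis of double points; in \cite{CM}, the two functions are compared using Varchenko's theorem on
$\mu$-constant families. Theorem~\ref{thm_main} is finally obtained from results on minimal exponents in
\cite{MP} and \cite{Saito}.

Our ingredients come from this circle of ideas. Translating the coordinates by elements of $J_f$ and applying Taylor's formula
is the basic step in Tougeron's proof of finite determinacy \cite{Tougeron}, and it is the step iterated in
\cite[Proposition~2.2]{CKM}. A decomposition like (\ref{eq_key}) for a general element of an ideal is used in
\cite[Proposition~3.1]{CKM}, following \cite[Section~9.2]{Lazarsfeld}. Treating the coefficients of such an element
as new variables is familiar from the proof of Bertini's theorem; see also \cite{Mustata}.
What we add is the remark that one can perturb the coordinates rather than the function, and keep the parameters.
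There is then no equivalence to construct, and the Taylor remainder never has to be removed.
As a result, the proof of Theorem~\ref{thm_main} uses no formal equivalence, arc spaces, or minimal exponents.
It relies only on the existence of log resolutions and on the usual test for rationality on such a resolution
(Proposition~\ref{prop_criterion}), which the proof via arcs needs as well.

We prove Theorem~\ref{thm_key} in Section~\ref{perturbing} and Theorem~\ref{thm_main} in Section~\ref{main_proof}.
The remaining sections are not needed for this: Section~\ref{refinements} contains the proof of
Theorem~\ref{thm_refined}, and Section~\ref{example} illustrates the construction.

\section{Perturbing the coordinates by elements of the Jacobian ideal}\label{perturbing}

Varieties are irreducible. A \emph{log resolution} of a nonzero ideal $\frb\subseteq\cO_X$ is a projective birational morphism
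$\pi\colon Y\to X$, with $Y$ smooth, such that $\frb\cdot\cO_Y$ is the ideal of a divisor with simple normal crossing support.
We also require $\pi$ to be an isomorphism over the complement of the zero-locus of $\frb$.
Such resolutions exist by Hironaka's theorem.

\begin{proof}[Proof of Theorem~\ref{thm_key}]
Let $x_1,\ldots,x_n$ be the coordinates and put $f_i=\partial f/\partial x_i$, so that $J_f=(f_1,\ldots,f_n)$.
We use the same symbol for a function and for its pull-back by $p$, $p'$, $\pi$, or $\pi'$, but we always write pull-backs by $q$
explicitly.

\smallskip

\noindent{\bf Step 1}. \emph{The variety $W$.} Consider the closed subscheme
$$W=\big\{(P,Q,t)\in X\times X\times\A^n\mid x_i(Q)=x_i(P)+t_if_i(P)\ \text{for}\ 1\leq i\leq n\big\}.$$
Let $p$ and $q$ be the first two projections, and let $\sigma(P)=(P,P,0)$. The morphism $(p,t)\colon W\to X\times\A^n$
is \'etale, being a base change of $X\to\A^n$. Hence $W$ and $p$ are smooth. Since $q\circ\sigma={\rm id}_X$,
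the differential of $q$ is surjective along $\sigma(X)$. After shrinking $W$ to an open neighborhood of $\sigma(X)$,
we may thus assume that $W$ is irreducible and $q$ is smooth. Then $Y'$ is a smooth variety, \'etale over $Y\times\A^n$,
and $\pi'$ is projective and birational.

\smallskip

\noindent{\bf Step 2}. \emph{Taylor's formula.} After shrinking $W$ again around $\sigma(X)$, we have
\begin{equation}\label{eq_Taylor}
q^*f\equiv f+\sum_{i=1}^nt_if_i^2\quad\text{mod}\ (t_1f_1,\ldots,t_nf_n)^2.
\end{equation}
Indeed, near the diagonal of $X\times X$, its ideal $I$ is generated by the functions $\delta_i=x_i(Q)-x_i(P)$.
Under $I/I^2\simeq\Omega_X$, the identity $df=\sum_if_i\,dx_i$ reads
$f(Q)\equiv f(P)+\sum_if_i(P)\delta_i$ mod $I^2$. It remains to note that $\delta_i=t_if_i$ on $W$.

\smallskip

\noindent{\bf Step 3}. \emph{The divisor $R$.} Let $u$ be a local equation of $F$. The functions $f/u$ and $f_if_j/u$
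are regular and have no common zero. By (\ref{eq_Taylor}), the nonzero function $g=q^*f/u$ is regular too, and
$$g\equiv \frac{f}{u}+\sum_{i=1}^nt_i\,\frac{f_i^2}{u}\quad\text{mod}\ (t_1,\ldots,t_n)^2.$$
So (\ref{eq_key}) holds for an effective divisor $R$ with local equation $g$.

Let $z$ be a point of $R$ with $t(z)=0$. Then $f/u$ vanishes at $z$, so some $f_if_j/u$ does not.
As $(f_if_j/u)^2=(f_i^2/u)(f_j^2/u)$, we get
$$\frac{\partial g}{\partial t_i}(z)=\frac{f_i^2}{u}(z)\neq 0.$$
Therefore $R\to Y$ is smooth at $z$. In other words, the closed subset $Z\subseteq R$ where $R\to Y$ is not smooth
avoids the locus $t=0$. Since $\pi'$ is proper, $\pi'(Z)$ is a closed subset of $W$, and it is disjoint from $\sigma(X)$.
We finish by removing it from $W$.
\end{proof}

\section{The threshold $\lct(f,J_f^2)$ and rational singularities}\label{main_proof}

We start with some standard facts; see \cite[Chapter~9]{Lazarsfeld}. Let $\pi\colon Y\to X$ be a log resolution of $\frb$,
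with $\frb\cdot\cO_Y=\cO_Y(-F)$. If the $E_i$ are the components of $F$, then
\begin{equation}\label{eq_lct}
\lct(\frb)=\min_i\frac{k_i+1}{a_i},\quad\text{where}\quad F=\sum_ia_iE_i\quad\text{and}\quad K_{Y/X}=\sum_ik_iE_i.
\end{equation}
Since $a_i$ and $k_i$ are integers, it follows that
\begin{equation}\label{eq_effective}
\lct(\frb)>1\quad\text{if and only if}\quad K_{Y/X}-F\geq 0.
\end{equation}
The base change of $\pi$ by a smooth surjective morphism is a log resolution of the pull-back of $\frb$.
Its relative canonical divisor is the pull-back of $K_{Y/X}$, and the set of pairs $(a_i,k_i)$ is unchanged.
In particular, the log canonical threshold is unchanged. Similarly, flat base change for the direct images of the structure sheaf
of a resolution shows that $H$ has rational singularities if and only if its pull-back by a smooth surjective morphism does.

We also need the following textbook criterion, usually phrased as the triviality of the adjoint ideal.

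\begin{prop}[{\cite[Proposition~3.1]{EL}, \cite[Proposition~9.3.48]{Lazarsfeld}}]\label{prop_criterion}
Let $D$ be a reduced divisor on a smooth variety $V$, and let $\mu\colon V'\to V$ be a log resolution of $D$ such that
the strict transform $\widetilde{D}$ is smooth. Write $\mu^*D=\widetilde{D}+G$. Then $D$ has rational singularities
(in particular, is normal) if and only if $K_{V'/V}-G\geq 0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put $\fra=(f,J_f^2)$. It is enough to show that
\begin{equation}\label{eq_min}
\lct(f)=\min\{\lct(\fra),1\},
\end{equation}
and that $H$ has rational singularities if and only if $\lct(\fra)>1$. Both statements can be checked on finitely many
open subsets of $X$ that meet $H$ and cover it. We may therefore assume that we are in the setting of Theorem~\ref{thm_key}.
We use the notation in (\ref{eq_lct}) for $\frb=\fra$. Note that $p$, $q$, and $p'$ are surjective, since they have sections,
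and that $K_{Y'/W}=p'^*K_{Y/X}$.

As $R$ is smooth over $Y$, at each point of $R$ its equation and any local coordinates on $Y$ form part of a coordinate system on $Y'$.
Hence $R$ is smooth and $R+\sum_ip'^*E_i$ is a reduced simple normal crossing divisor.
Moreover, $\pi'$ is an isomorphism away from the image of $p'^*F$, and this image lies in $q^*H$ by (\ref{eq_key}).
Thus $\pi'$ is a log resolution of $q^*H$. When we compute $\lct(q^*f)=\lct(f)$ on it, the components of $p'^*E_i$
contribute $(k_i+1)/a_i$, and those of $R$, if there are any, contribute $1$. Since $\lct(f)\leq 1$ in any case, we obtain (\ref{eq_min}).

If $H$ is not reduced, then it does not have rational singularities. In this case $\lct(f)\leq\frac{1}{2}$,
so $\lct(\fra)<1$ by (\ref{eq_min}), as required.

Suppose now that $H$ is reduced, so that $q^*H$ is reduced as well. The zero-locus of $\fra$ is the singular locus of $H$,
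which has codimension at least $2$ in $X$. Hence the $\pi'$-exceptional divisors are exactly the components of $p'^*F$,
and $R$ is the strict transform of $q^*H$. By Proposition~\ref{prop_criterion}, the divisor $q^*H$, or equivalently $H$,
has rational singularities if and only if $p'^*(K_{Y/X}-F)\geq 0$. By (\ref{eq_effective}) and the surjectivity of $p'$,
this happens if and only if $\lct(\fra)>1$.
\end{proof}

\begin{rmk}
The same proof applies to the germ of a holomorphic function at a point of $\C^n$, with the analytic versions of
log resolution and of Proposition~\ref{prop_criterion}. Here $X$ is a small ball, and $W$, $p$, and $q$
are given by the formulas in the Introduction.
\end{rmk}

\section{Multiplier ideals and the minimal exponent}\label{refinements}

With the notation in (\ref{eq_lct}) and in Proposition~\ref{prop_criterion}, the multiplier and adjoint ideals are
$$\cJ(X,\frb^{\lambda})=\pi_*\cO_Y\big(K_{Y/X}-\lfloor\lambda F\rfloor\big)\quad\text{and}\quad
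\adj(D)=\mu_*\cO_{V'}(K_{V'/V}-G).$$
They do not depend on the resolution \cite[Chapter~9]{Lazarsfeld}, so by flat base change they commute with smooth pull-back.

Let $b_f(s)$ be the Bernstein--Sato polynomial of $f$. The minimal exponent $\widetilde{\alpha}(f)$ is the smallest root of
$b_f(-s)/(1-s)$, or $\infty$ if there is none. It can be computed as a minimum over an open cover. It is unchanged under
smooth surjective pull-back, since such a morphism is a projection in local analytic coordinates.
We use two more facts. The first is that $\widetilde{\alpha}(f)\geq\lct(f)$, by \cite[Theorem~10.6]{Kollar}.
The second is \cite[Corollary~D]{MP}: in the setting of Proposition~\ref{prop_criterion}, if $D$ is defined by $h$, then
\begin{equation}\label{eq_MP}
\widetilde{\alpha}(h)\geq\min_E\frac{{\rm ord}_E(K_{V'/V})+1}{{\rm ord}_E(G)},
\end{equation}
where $E$ runs over the $\mu$-exceptional prime divisors.

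\begin{proof}[Proof of Theorem~\ref{thm_refined}]
The assertions are local, so we keep the setting of the proof of Theorem~\ref{thm_main}.
For $0\leq\lambda<1$ we have $\lfloor\lambda(p'^*F+R)\rfloor=p'^*\lfloor\lambda F\rfloor$. Computing on $\pi'$ and using flat base change,
we get the following equalities of ideals in $\cO_W$:
$$q^*\cJ(X,f^{\lambda})=\cJ\big(W,(q^*f)^{\lambda}\big)
=\pi'_*p'^*\cO_Y\big(K_{Y/X}-\lfloor\lambda F\rfloor\big)=p^*\cJ(X,\fra^{\lambda}).$$
If $H$ is reduced, then $R$ is the strict transform of $q^*H$, and we similarly get
$$q^*\adj(H)=\adj(q^*H)=\pi'_*p'^*\cO_Y(K_{Y/X}-F)=p^*\cJ(X,\fra).$$
Taking inverse image ideals by the common section $\sigma$ gives i) and ii).

If $H$ is reduced, then (\ref{eq_MP}) for $\mu=\pi'$ gives
$$\widetilde{\alpha}(f)=\widetilde{\alpha}(q^*f)\geq\min_i\frac{k_i+1}{a_i}=\lct(\fra).$$
If $H$ is not reduced, then $\widetilde{\alpha}(f)\geq\lct(f)=\lct(\fra)$ by Theorem~\ref{thm_main}. This proves iii).
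\end{proof}

\section{An example}\label{example}

A log resolution of $(f,J_f^2)$ need not resolve $f$ itself. The following example shows how the variables $t_i$ correct this.

\begin{eg}
Let $f=x_1x_3-x_2^2$ on $\A^3$, so that $(f,J_f^2)=(x_1,x_2,x_3)^2$. We blow up the origin, and then a line in the
exceptional plane that is tangent to the conic defined by $f$. This is a log resolution of $(f,J_f^2)$. For a suitable line, it has a chart
with coordinates $a,b,c$ in which
$$(x_1,x_2,x_3)=(a,ab,a^2c),\quad u=a^2,\quad\text{and}\quad f/u=ac-b^2.$$
The strict transform of $H$ is thus singular. On the other hand, we have
$$q^*f=(x_1+t_1x_3)(x_3+t_3x_1)-(1-2t_2)^2x_2^2,$$
so $R$ is defined by
$$g=(1+t_1ac)(ac+t_3)-(1-2t_2)^2b^2.$$
Since $\partial g/\partial t_3=1$ along $t=0$, the divisor $R$ is smooth over $Y$ near this locus.
\end{eg}

\end{document}
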